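\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[Signed and complex multiplicative processes]{Convergence and dimension of signed and complex multiplicative processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $b$-adic cascade of real or complex random weights generates a sequence $(B_n)$ of continuous functions on $[0,1]$. We determine when it converges, assuming only that the weights are integrable. Let $m(p)=\E\sum_i|W_i|^p$ and let $\alpha$ be the smallest root of $m(p)=1$. If the weights are not all non-negative and their sum is not constant, then $B_n$ converges uniformly to a non-zero limit if and only if $1<\alpha<2$. This includes the boundary case where $m$ never goes below $1$. Convergence holds in $p$-variation for every $p>\alpha$, and this exponent is optimal. For real weights the graph of the limit has Hausdorff and box dimensions $1+\log_b m(1)$. For non-real weights both the graph and the range have dimension $\alpha$. Weights with constant sum are classified as well, apart from one critical family.
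\end{abstract}

\maketitle

\section{Introduction and results}

Mandelbrot's cascades \cite{M} multiply independent positive weights along the branches of a tree, and the theorem of Kahane and Peyri\`ere \cite{KP} says exactly when the resulting martingale has a non-zero limit. Barral and Mandelbrot \cite{BM} studied the weights $\pm b^{-H}$. Their martingale of continuous functions converges if and only if $H>1/2$, and the graph of its limit then has dimension $2-H$. We obtain the corresponding criterion and dimension formula for arbitrary real or complex weights.

Fix $b\ge2$, and let $\A=\{0,\dots,b-1\}$ and $T=\bigcup_{n\ge0}\A^n$. A word $w\in T$ has length $|w|$ and prefixes $w|k$, $0\le k\le|w|$. It encodes the interval $I_w=[t_w,t_w+b^{-|w|}]$, where $t_w=\sum_kw_kb^{-k}$. Let $W=(W_0,\dots,W_{b-1})$ be an integrable random vector in $\C^b$ with $\E\sum_iW_i=1$, and let $(W(w))_{w\in T}$ be independent copies of $W=W(\emptyset)$. Set
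$$
Q_w=\prod_{k=1}^{|w|}W_{w_k}(w|k-1).
$$
The function $B_n$ vanishes at $0$, and for $w\in\A^n$ it is affine on $I_w$ with increment $Q_w$. The sequence $Z_n=B_n(1)$ is a martingale for the filtration $\F_n=\sigma(W(w):|w|<n)$. If $\Phi$ is a function of the weights, $\Phi^{[w]}$ denotes the same function of $(W(wv))_{v\in T}$. Thus
\begin{equation}\label{self}
B_{|w|+n}(t)-B_{|w|+n}(t_w)=Q_w\,B_n^{[w]}\big(b^{|w|}(t-t_w)\big)\qquad(t\in I_w).
\end{equation}

For $p\ge0$ let $m(p)=\E\sum_{i}|W_i|^p\ind_{\{W_i\ne0\}}\in(0,\infty]$. We assume throughout that
$$
m(0)>1\quad\text{and}\quad m(1)>1.
$$
The second condition only excludes the classical case of non-negative weights. If the first one fails, the tree $\{w:Q_w\neq0\}$ is finite or is a single ray. We denote by $\Sv$ the event, of positive probability, that this tree is infinite. Outside $\Sv$ we have $B_n=0$ for large $n$. Define
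$$
\alpha=\inf\{p>0:m(p)\le1\}\in(0,\infty].
$$
The function $m$ is log-convex, lower semicontinuous, and continuous on $[0,p]$ whenever $m(p)<\infty$. So if $\alpha<\infty$, then $m$ decreases on $[0,\alpha]$ and $m(\alpha)=1$. In particular $\alpha\neq1$. In \cite{BM} one has $m(p)=b^{1-pH}$, so that $\alpha=1/H$ when $0<H<1$.

The cascade is called \emph{conservative} if $\sum_iW_i=1$ almost surely. Under our assumptions this never happens when the $W_i$ are i.i.d. For $p\ge1$ the $p$-variation norm of a function $f$ on $[0,1]$ with $f(0)=0$ is
$$
\|f\|_{(p)}=\sup_{0\le s_0<\dots<s_n\le1}\Big(\sum_k|f(s_{k+1})-f(s_k)|^p\Big)^{1/p}.
$$
This norm is complete, is non-increasing in $p$, and dominates $\|f\|_\infty$.

\medskip
\noindent{\it The non-conservative case.}

\begin{theorem}\label{th1}
Suppose that the cascade is not conservative.
\begin{enumerate}
\item If $\alpha<1$, then $B_n$ converges uniformly to $0$ almost surely.
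\item If $1<\alpha<2$, then almost surely $B_n$ converges to a continuous function $B$, uniformly and in $p$-variation norm for every $p>\alpha$. Moreover,
\begin{equation}\label{tail}
\PP\Big(\sup_n\|B_n\|_{(p)}>x\Big)\le C_p\,x^{-\alpha}\qquad(x>0,\ p>\alpha).
\end{equation}
The convergence holds in $L^q$ for $1\le q<\alpha$, we have $\E B(1)=1$, and $B\ne0$ almost surely on $\Sv$.
\item If $2\le\alpha\le\infty$, then $\sup_n|B_n(1)|=\infty$ almost surely on $\Sv$.
\end{enumerate}
In particular, $B_n$ converges uniformly to a non-zero limit with positive probability if and only if $m(p)\le1$ for some $p\in(1,2)$.
\end{theorem}

\begin{theorem}\label{th2}
Suppose that the cascade is not conservative and $1<\alpha<2$. The following holds almost surely on $\Sv$.
\begin{enumerate}
\item $\|B\|_{(p)}$ is finite for $p>\alpha$ and infinite for $1\le p<\alpha$.
\item If $\PP(W\in\R^b)=1$, the graph of $B$ has Hausdorff and box dimensions $1+\log_bm(1)$.
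\item If $\PP(W\in\R^b)<1$, both the graph of $B$ and its range $B([0,1])$ have Hausdorff and box dimensions $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite{KP}, Theorem~\ref{th1} decides the convergence of every cascade with i.i.d.\ weights. The closest earlier results are the following.

Barral, Jin and Mandelbrot \cite{BJM} proved uniform convergence under the strict inequality $m(p)<1$ for some $p\in(1,2]$, a condition used for $Z_n$ by Biggins \cite{Big}. When all positive moments are finite, they proved degeneracy or divergence in most other cases. They left open the boundary case $\min m=m(\alpha)=1$, $1<\alpha\le2$ (see \cite[Section 2.4]{BJM}).

On this boundary, with $\alpha<2$, Madaule, Rhodes and Vargas \cite{MRV} obtained a continuous limit for complex log-normal weights. Kolesko and Meiners \cite{KM} considered the scalar martingale $Z_n$ in general branching random walks. They proved its convergence for $1<\alpha<2$ if $\E|Z_1|^\alpha\log_+^{2+\varepsilon}|Z_1|<\infty$, and its non-convergence in probability for $\alpha=2$ under further moment conditions. The summability behind part (1) was studied in \cite{BK}, also under moment conditions.
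\end{remark}

\begin{remark}
Part (2) of Theorem~\ref{th2} gives $2-H$ for the weights of \cite{BM}. Jin \cite{Jin} proved this formula, along with finer multifractal statements, when $m(p)<1$ for some $p\in(1,2]$, the weights do not vanish, and they satisfy moment conditions including one of order less than $-1$. None of these is needed here. We know of no earlier version of part (3).

Part (1) replaces the H\"older property in \cite{BM}. Indeed, add to the identity a suitably weighted sum of the continuous functions $t\mapsto\|B(\cdot\wedge t)\|_{(p_n)}^{p_n}$, with $p_n\downarrow\alpha$. In this new time scale $B$ is H\"older continuous of every order less than $1/\alpha$. On $\Sv$, no time change gives an order greater than $1/\alpha$.

For a boundary example, take $b=2$, $H\in(1/2,1)$, and i.i.d.\ real weights with log-normal modulus such that $m(p)=2^{(1-pH)^2}$, the signs being independent of the moduli with mean $1/m(1)$. Then $B_n$ converges, and the graph of $B$ has dimension $1+(1-H)^2$.
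\end{remark}

\medskip
\noindent{\it The conservative case.}

\smallskip
Here $Z_n=1$, so $\PP(\Sv)=1$. Let $N=\#\{i:|W_i|=1\}$. As in \cite{BJM}, the cascade is called \emph{critical} if $\max_i|W_i|\le1$ almost surely and $\E N=1$. This forces $\alpha=\infty$.

\begin{theorem}\label{th3}
Suppose that the cascade is conservative.
\begin{enumerate}
\item If $\alpha<\infty$, then $\alpha>1$ and the conclusions of Theorem~\ref{th1}(2) hold.
\item If $\alpha=\infty$ and the cascade is not critical, then almost surely $B_n$ does not converge uniformly.
\item Suppose that the cascade is critical. If $B_n$ converges uniformly with positive probability, then $\PP(N=1)<1$ and there is $z\in\C$ such that, almost surely,
\begin{equation}\label{fixed}
W_0+\dots+W_{i-1}+W_iz=z\quad\text{whenever }|W_i|=1.
\end{equation}
Conversely, these two conditions imply almost sure uniform convergence, provided that for some $\gamma<1$ the $|W_i|$ almost surely avoid $(\gamma,1)$.
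\end{enumerate}
\end{theorem}

\begin{remark}
Uniform convergence in part (1) is proved in \cite{BJM} when $\inf m<1$. That paper also contains part (2) when all positive moments are finite, and the converse in part (3) for a class of weights which satisfy \eqref{fixed} with $z=1/2$.

In the critical case $m$ does not decide convergence. Let $b=3$, and let $W=(\frac13,\frac13,\frac13)$ with probability $2/3$. If the remaining value of $W$ is $(1,-1,1)$, then $B_n$ converges. If it is $(1,1,-1)$, then $B_n$ diverges.

Our criteria leave one family undecided: the critical conservative cascades which satisfy both necessary conditions of part (3) and whose moduli accumulate at $1$ from below.
\end{remark}

\subsection*{A link with sums along the rays of a tree}
In the boundary case $\E\sum_{|w|=n}|Q_w|^p$ does not decay for any $p$, so the moment contraction used in \cite{BM,BJM} is unavailable. We split $B_n$ into two parts instead. The first is a martingale in the variable $t$ when the tree is read in lexicographic order. It vanishes in the conservative case, and it is the source of the condition $\alpha<2$. The second is controlled by sums along rays.

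A\"id\'ekon, Hu and Shi \cite{AHS} study such sums through the number of visits of a ray to each level, and we use this idea. See also \cite{SB}, where the summands carry marks which are independent of the offspring, or the offspring satisfies an additional moment condition. Here the marks depend on the offspring, and we use the boundedness of the branching number in place of an extra moment. Truncation at a level $K$ combined with ladder variables is used for $Z_n$ in \cite{KM}.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of the three theorems, in order.

\section{Proof of Theorem~\ref{th1}}\label{sec2}

The lemmas of this section apply to conservative cascades too. Call an event $E$ \emph{hereditary} if $E\cap\{Q_w\ne0\}\subset E^{[w]}$ almost surely for all $w$. In that case $\PP(E|\F_n)\le\PP(E)^{\#\{w\in\A^n:Q_w\ne0\}}$, and the exponent tends to infinity on $\Sv$. Hence
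\begin{equation}\label{01}
E\text{ hereditary}\quad\Longrightarrow\quad\PP(E)=1\ \text{ or }\ \PP(E\cap\Sv)=0.
\end{equation}

Suppose that $\alpha<\infty$ and fix $K\ge1$. Put $c_w=\max(|Q_w|,\max_i|Q_{wi}|)$ and
\begin{gather*}
T_K=\{w:0<|Q_{w|k}|\le K\text{ for all }k\le|w|\},\qquad T_K'=\{w\in T_K:c_w\le K\},\\
L_K=\{wi:w\in T_K,\ i\in\A,\ |Q_{wi}|>K\}.
\end{gather*}
For $w\in T_K$ let $j(w)=\lfloor\log(K/c_w)\rfloor$ and $\ell(w)=\#\{k\le|w|:j(w|k)=j(w)\}$. The sets
$$
T_{j,\ell}=\{w\in T_K:j(w)=j,\ \ell(w)=\ell\}\qquad(j\ge0,\ \ell\ge1)
$$
form a partition of $T'_K$. No word of $T_{j,\ell}$ is a strict prefix of another one, so the corresponding intervals have disjoint interiors.

\begin{lemma}\label{levels}
Suppose that $\alpha<\infty$. Then $\E\sum_{v\in L_K}|Q_v|^\alpha\le1$. For every integer $s\ge0$ there is $C_s$, independent of $K$, $j$ and $\ell$, such that
$$
\E\sum_{w\in T_{j,\ell}}c_w^\alpha\le C_s(j+1)^{s+1}\ell^{-s}.
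$$
\end{lemma}

\begin{proof}
Since $m(\alpha)=1$, we can define the law of a pair $(X,Y)$ by
\begin{equation}\label{XY}
\E f(X,Y)=\E\sum_{i:W_i\neq0}|W_i|^\alpha f\big(-\log|W_i|,\,-\log\max(1,|W_0|,\dots,|W_{b-1}|)\big).
\end{equation}
The variable $X$ is not almost surely $0$, because $m$ is not constant. Bounding $\sum_i|W_i|^\alpha$ by $b\max_i|W_i|^\alpha$, we get for all Borel sets $E$
\begin{equation}\label{domin}
\PP(Y\in E)\le\ind_E(0)+b\,\PP(X\in E).
\end{equation}
Let $(X_n,Y_n)_{n\ge1}$ be independent copies of $(X,Y)$. Under $\PP_x$ let $S_n=x+X_1+\dots+X_n$, and let $\tau=\inf\{n:S_n<0\}$. Iterating \eqref{XY} gives the many-to-one formula: for $f\ge0$,
\begin{multline*}
\E\sum_{v\in\A^n,\,Q_v\ne0}|Q_v|^\alpha f\Big(\big(\log(K/|Q_{v|k}|)\big)_{k\le n},\big(\log(K/c_{v|k})\big)_{k<n}\Big)\\
=\E_{\log K}f\big((S_k)_{k\le n},(S_k+Y_{k+1})_{k<n}\big).
\end{multline*}
In particular $\E\sum_{v\in L_K}|Q_v|^\alpha=\PP_{\log K}(\tau<\infty)\le1$.

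Let $U^+$ and $U^-$ be the renewal measures, on $[0,\infty)$, of the weak ascending ladder heights and of the absolute values of the strict descending ones. These heights may be defective, but neither is almost surely $0$. So both measures give uniformly bounded mass to intervals of length $1$. Cut the path $(S_k)_{k\le n}$ at the first time it attains its minimum, and apply the duality lemma \cite[XII.2]{Fel} to the second piece. For $x\ge0$ this gives
\begin{equation}\label{green}
\E_x\sum_{n<\tau}\ind_{[j,j+1)}(S_n)=\int_{[0,x]}U^+\big([j,j+1)-(x-y)\big)\,U^-(dy)\le C(j+1),
\end{equation}
since only $y\in(x-j-1,x]$ contributes.

Let $A_j$ be the number of $n<\tau$ such that $S_n$ or $S_n+Y_{n+1}$ belongs to $[j,j+1)$. If $n<\tau$ and $S_{n+1}\in[j,j+1)$, then $n+1<\tau$. Therefore \eqref{domin} and \eqref{green} yield
$$
\sup_{x\ge0}\E_xA_j\le a_j:=(b+2)C(j+1).
$$
Apply Markov's inequality, and the strong Markov property at the time $n+1$ following a counted index $n$. We get $\PP_x(A_j\ge k\lceil2a_j\rceil)\le2^{-k}$ for all $k\ge1$ and $x\ge0$. Hence $\E_x(1+A_j)^{s+1}=O((j+1)^{s+1})$, uniformly in $x$.

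For $w\in T_{j,\ell}$ choose $v$, equal to $w$ or to a child of $w$, with $|Q_v|=c_w$. Then $v\in T_K$, $\log(K/|Q_v|)\in[j,j+1)$, and $\ell\le1+\#\{k<|v|:j(v|k)=j\}$. Each $v$ is chosen at most twice. The many-to-one formula now gives
$$
\sum_{\ell\ge1}\ell^s\,\E\sum_{w\in T_{j,\ell}}c_w^\alpha\le2\,\E_{\log K}\big(A_j(1+A_j)^s\big),
$$
which proves the lemma.
\end{proof}

Let $p>\alpha$ and $V_{j,\ell}=\sum_{w\in T_{j,\ell}}c_w^p$. Since $c_w\le Ke^{-j}$ on $T_{j,\ell}$, we have
$$
\E V_{j,\ell}\le C_sK^{p-\alpha}e^{-(p-\alpha)j}(j+1)^{s+1}\ell^{-s}.
$$
Taking $s>\max(1,p)$ we obtain, with $C$ independent of $K$,
\begin{equation}\label{sums}
\E\sum_{w\in T_K'}c_w^p\le CK^{p-\alpha},\qquad\sum_{j,\ell}(\E V_{j,\ell})^{1/p}\le CK^{1-\alpha/p}.
\end{equation}
Let $\Omega_K=\{L_K=\emptyset\}$. Lemma~\ref{levels} gives $\PP(\Omega_K^c)\le K^{-\alpha}$, and on $\Omega_K$ we have $T_K'=\{w:Q_w\neq0\}$.

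\medskip
\noindent{\it Proof of Theorem~\ref{th1}: the case $\alpha<1$.}
By \eqref{sums} with $p=1$, the series $\sum_w|Q_w|$ converges almost surely on each $\Omega_K$, hence almost surely. So $\|B_n\|_\infty\le\sum_{|w|=n}|Q_w|\to0$.\qed

\medskip
\noindent{\it Proof of Theorem~\ref{th1}: the case $1<\alpha<2$.}
We use the inequality of Pisier and Xu \cite{PX}: if $1\le p<2$ and $(x_k)$ is a martingale with $x_0=0$, then
\begin{equation}\label{PX}
\E\sup_{k_0<k_1<\cdots}\sum_i|x_{k_{i+1}}-x_{k_i}|^p\le C_p\sum_k\E|x_{k+1}-x_k|^p.
\end{equation}

It suffices to treat a fixed $p\in(\alpha,2)$. Let $\xi=\sum_iW_i-1$, and for $|w|=n$ let $f_w(t)=\int_{[0,t]\cap I_w}(B_{n+1}'-B_n')$. This function vanishes on $[0,t_w]$, equals $Q_w\xi^{[w]}$ from the right endpoint of $I_w$ on, and has total variation at most $(b+1)c_w$. Therefore $|Q_w\xi^{[w]}|\le(b+1)c_w$, and
$$
\tilde f_w=f_w-Q_w\xi^{[w]}\ind_{(t_w,1]}
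$$
vanishes outside the interior of $I_w$ and has total variation at most $2(b+1)c_w$. We have
\begin{equation}\label{split}
B_n=\mathrm{Id}+J_n+R_n,\qquad J_n=\sum_{|w|<n}Q_w\xi^{[w]}\ind_{(t_w,1]},\qquad R_n=\sum_{|w|<n}\tilde f_w.
\end{equation}

{\it The term $R_n$.} Over any given interval, at most two of the functions $\tilde f_w$, $w\in T_{j,\ell}$, have a non-zero increment. So a finite sum of them has $p$-variation norm at most $2(\sum\|\tilde f_w\|_{(p)}^p)^{1/p}$. On $\Omega_K$ it follows that
\begin{equation}\label{Rn}
\sup_{n'\ge n}\|R_{n'}-R_n\|_{(p)}\le4(b+1)\sum_{j,\ell}\Big(\sum_{w\in T_{j,\ell},\,|w|\ge n}c_w^p\Big)^{1/p}.
\end{equation}
For $n=0$ the right side has $L^p$ norm at most $CK^{1-\alpha/p}$, by \eqref{sums}. By dominated convergence it tends to $0$ almost surely as $n\to\infty$.

\smallskip
{\it The term $J_n$.} Let $d_w=Q_w\xi^{[w]}\ind_{\{w\in T_K'\}}$, and let $e_w$ be the expectation of $d_w$ with respect to $W(w)$ alone. The variables $e_w$, $Q_w$ and $\ind_{\{w\in T_K\}}$ depend only on the vectors attached to the strict prefixes of $w$. As $\E\xi=0$, we can also obtain $-e_w$ by integrating $Q_w\xi^{[w]}\ind_{\{w\in T_K\setminus T_K'\}}$ with respect to $W(w)$. If $w\in T_K\setminus T'_K$, then $c_w=|Q_v|$ for a child $v\in L_K$ of $w$. Hence
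\begin{equation}\label{drift}
\E\sum_w|e_w|\le(b+1)\,\E\sum_{v\in L_K}|Q_v|\le(b+1)K^{1-\alpha}.
\end{equation}
On $\Omega_K$ we have
$$
J_n=M_n+\sum_{|w|<n}e_w\ind_{(t_w,1]},\qquad\text{where }M_n=\sum_{|w|<n}(d_w-e_w)\ind_{(t_w,1]}.
$$
By \eqref{drift}, the sum involving only the $e_w$ converges almost surely in total variation.

Fix $n<n'$ and list the words with $n\le|w|<n'$ in lexicographic order, each word preceding its descendants. The $d_w-e_w$ are martingale differences for the filtration which reveals the vectors $W(v)$ in this order. Moreover $t_w$ is non-decreasing along the list. So as $t$ increases, $(M_{n'}-M_n)(t)$ runs through a subsequence of their partial sums, and \eqref{PX} bounds $\E\|M_{n'}-M_n\|_{(p)}^p$ by $C\sum_{|w|\ge n}\E|d_w|^p$.

On the other hand, $(M_{n'})$ is an $(\F_{n'})$-martingale, so $\|M_{n'}-M_n\|_{(p)}$ is a submartingale in $n'$. Doob's inequality gives
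\begin{equation}\label{Mn}
\E\sup_{n'\ge n}\|M_{n'}-M_n\|_{(p)}^p\le C\,\E\sum_{w\in T_K',\,|w|\ge n}c_w^p.
\end{equation}
By \eqref{sums}, the right side is at most $CK^{p-\alpha}$ and tends to $0$. So $(M_n)$ is almost surely a Cauchy sequence.

\smallskip
{\it Conclusion.} The sequence $(B_n)$ converges in $p$-variation norm almost surely on each $\Omega_K$, hence almost surely. Markov's inequality, applied to \eqref{drift} and to \eqref{Rn} and \eqref{Mn} with $n=0$, gives
$$
\PP\Big(\sup_n\|B_n\|_{(p)}>4K\Big)\le\PP(\Omega_K^c)+CK^{-\alpha}\le C'K^{-\alpha}.
$$
This proves \eqref{tail}. Convergence in $L^q$ for $q<\alpha$ and the equality $\E B(1)=1$ follow by domination. Finally, $\{B=0\}$ is hereditary by \eqref{self} and has probability less than $1$, so \eqref{01} applies.\qed

\medskip
The next two lemmas prepare the proof of divergence. They rely on the classical device of embedding a Galton--Watson process by means of Cram\'er's theorem. We use this theorem in the following form, which needs no integrability \cite{CP}. For i.i.d.\ real variables $U_i$ and $x\in\R$, the sequence $k^{-1}\log\PP(U_1+\dots+U_k\ge kx)$ tends to $\inf_{q\ge0}(\log\E e^{qU_1}-qx)$. Take for the law of $U_1$ the normalized intensity of the points $\log|W_i|$, $W_i\ne0$. For $\rho>0$ we get
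\begin{equation}\label{cramer}
\lim_{k\to\infty}\frac1k\log\E\#\{v\in\A^k:|Q_v|\ge\rho^k\}=\inf_{q\ge0}\big(\log m(q)-q\log\rho\big).
\end{equation}

\begin{lemma}\label{growth}
Let $p>0$ and $0<\lambda<\min_{[0,p]}m$. There is $\rho\in(0,1)$ such that, for all large $k$,
$$
\rho^{kp}\,\E\#\{v\in\A^k:|Q_v|\ge\rho^k\}\ge\lambda^k.
$$
\end{lemma}

\begin{proof}
The epigraph of $\log m$ is closed, convex and disjoint from the segment $[0,p]\times\{\log\lambda\}$. So a line separates them strictly. It is not vertical, since both sets meet the axis $q=0$. Thus there is an affine function $h$ with $h\le\log m$ on $[0,\infty)$ and $h>\log\lambda$ on $[0,p]$. Keeping $h(0)$ fixed, we can lower the slope to a negative value $\log\rho$ without losing these properties. The limit in \eqref{cramer} is then at least $h(0)=h(p)-p\log\rho>\log\lambda-p\log\rho$.
\end{proof}

\begin{lemma}\label{moments}
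Let $\Theta$ be a $[0,\infty]$-valued function of the weights such that, almost surely, $\Theta\ge|Q_w|\Theta^{[w]}$ whenever $Q_w\ne0$. If $\PP(\Sv\cap\{\Theta<\infty\})>0$, then $\E\Theta^p<\infty$ for all $p\in(0,\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{01}, $\Theta$ is almost surely finite. Fix $p<\alpha$. Lemma~\ref{growth} provides $k$ and $r\in(0,1)$ such that $\kappa:=\E\#\{v\in\A^k:|Q_v|\ge r\}>r^{-p}$. Declare the children of $w$ to be the words $wv$ with $v\in\A^k$ and $|Q^{[w]}_v|\ge r$. This defines a Galton--Watson process with bounded offspring and mean $\kappa>1$. By the Paley--Zygmund inequality there is $c>0$ such that, for each $n$, its $n$th generation has at least $c\kappa^n$ members with probability at least $c$. Each of them satisfies $|Q_w|\ge r^n$.

Choose $x>0$ with $\PP(\Theta>x)\le c/2$, and put $\pi_n=\PP(\Theta>xr^{-n})$. Conditioning on $\F_{kn}$ gives $c/2\ge c\big(1-(1-\pi_n)^{c\kappa^n}\big)$. Hence $\pi_n\le(\log2)/(c\kappa^n)=O(r^{np})$, and $\PP(\Theta>y)=O(y^{-p})$. Since $p<\alpha$ is arbitrary, the lemma follows.
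\end{proof}

\noindent{\it Proof of Theorem~\ref{th1}: the case $\alpha\ge2$.}
Put
$$
\sigma_n=\Big(\sum_{|w|=n}|Q_w|^2\Big)^{1/2},\qquad D_n=Z_{n+1}-Z_n=\sum_{|w|=n}Q_w\xi^{[w]}.
$$

{\it Step 1: almost surely, $\sup_n\sigma_n=\infty$ implies $\sup_n|Z_n|=\infty$.}
Let $\xi_i,\xi_i'$ be independent copies of $\xi$, and $\eta_i=\xi_i-\xi_i'$. As $\xi$ is not constant, there is $\delta>0$ with $\theta:=\PP(|\eta_1|\ge\delta)>0$. Consider finitely many complex numbers $a_i$ with $\sum|a_i|^2=1$. The variable $\sum|a_i|^2\ind_{\{|\eta_i|\ge\delta\}}$ lies in $[0,1]$ and has mean $\theta$. So $\sum|a_i\eta_i|^2\ge\delta^2\theta/2$ with probability at least $\theta/2$.

Multiplying the $\eta_i$ by independent symmetric signs does not change their joint law. The Paley--Zygmund inequality with respect to these signs gives
$$
\PP\Big(\big|\sum a_i\eta_i\big|^2\ge\delta^2\theta/4\Big)\ge\theta/24.
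$$
Hence $\PP(|\sum a_i\xi_i|\ge c)\ge c$ for some $c>0$ independent of $(a_i)$, and so $\PP(|D_n|\ge c\sigma_n\,|\,\F_n)\ge c$. By the conditional Borel--Cantelli lemma, for every $L$, almost surely on the event that $\sigma_n>L$ infinitely often we have $|D_n|\ge cL$ infinitely often. This proves the claim.

\smallskip
{\it Step 2: the case $\alpha>2$.}
The variable $\Theta=\sup_n\sigma_n$ satisfies $\Theta\ge|Q_w|\Theta^{[w]}$, and $\E\Theta^2\ge\sup_nm(2)^n=\infty$. By Lemma~\ref{moments}, $\Theta=\infty$ almost surely on $\Sv$, and Step 1 concludes.

\smallskip
{\it Step 3: if $\alpha=2$, then $\Lambda:=\sum_{n\ge0}\sigma_n^2=\infty$ almost surely on $\Sv$.}
Suppose not. Lemma~\ref{moments}, applied to $\sqrt\Lambda$, gives $\E\Lambda^{3/4}<\infty$. So $\psi(t)=1-\E e^{-t\Lambda}$ satisfies $\psi(t)\le\min(1,Ct^{3/4})$, and therefore $\psi(t)^2\le C't\min(1,\sqrt t)$. Since $\Lambda=1+\sum_i|W_i|^2\Lambda^{[i]}$,
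\begin{align*}
e^t(1-\psi(t))&=\E\prod_i\big(1-\psi(t|W_i|^2)\big)\\
&\le1-\E\sum_i\psi(t|W_i|^2)+b\,\E\sum_i\psi(t|W_i|^2)^2.
\end{align*}
As $m(2)=1$, dominated convergence shows that the last term is $o(t)$ as $t\to0$. The left side is $1-\psi(t)+t+o(t)$. Thus $\psi(t)\ge\E\sum_i\psi(t|W_i|^2)+t/2$ for small $t$. With $X$ as in \eqref{XY} and $\chi(x)=e^{2x}\psi(e^{-2x})$, this says that for some $x_0$,
$$
\chi(x)\ge\E\chi(x+X)+1/2\qquad(x\ge x_0).
$$
Start the walk $S_n$ at $0$, and let $\tau$ be its first negative time. Then $\chi(x_0+S_{n\wedge\tau})+(n\wedge\tau)/2$ is a supermartingale. Since $\chi\ge0$, we get $\E\tau\le2\chi(x_0)<\infty$.

On the other hand $1<\E e^{sX}=m(2-s)<\infty$ for $0<s\le2$, and $(e^{sX}-1)/s$ decreases to $X$ as $s\downarrow0$. So $X$ is integrable and $\E X\ge0$. Wald's identity gives $\E S_\tau\ge0$, which contradicts $S_\tau<0$.

\smallskip
{\it Step 4: the case $\alpha=2$.}
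We conclude by a stopping argument in the spirit of Gundy \cite{Gun}. Here $\beta=\E|\xi|^2\in(0,\infty)$. The variables $|\sum a_i\xi_i|^2$ with $\sum|a_i|^2=1$ are uniformly integrable. To see this, split $\xi$ into a bounded centered variable, which yields sums bounded in $L^4$, and a centered variable of small $L^2$ norm. So given $K\ge1$ there is $L$ such that, for all $k$,
$$
\E\big(|D_k|^2\ind_{\{|D_k|>L\}}\,\big|\,\F_k\big)\le\beta\sigma_k^2/4\quad\text{on }\{\sigma_k\le K\}.
$$
Let $\nu=\inf\{n:|Z_n|>K\text{ or }\sigma_n>K\}$. Then
$$
|Z_{\nu\wedge n}|^2\le2K^2+2L^2+2\sum_{k<\nu\wedge n}|D_k|^2\ind_{\{|D_k|>L\}},
$$
while $\E|Z_{\nu\wedge n}|^2=1+\beta\,\E\sum_{k<\nu\wedge n}\sigma_k^2$. It follows that $\beta\,\E\sum_{k<\nu}\sigma_k^2\le4(K^2+L^2)$. By Step 3, $\nu<\infty$ almost surely on $\Sv$. Since $K$ is arbitrary, one of the sequences $(Z_n)$ and $(\sigma_n)$ is unbounded almost surely on $\Sv$. Step 1 finishes the proof.\qed

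\section{Proof of Theorem~\ref{th2}}\label{sec3}

Let $Z=B(1)$. By \eqref{self}, the increment of $B$ over $I_w$ is $Q_wZ^{[w]}$, and $Z=\sum_iW_iZ^{[i]}$. Let $\K=\R$ if $W\in\R^b$ almost surely, and $\K=\C$ otherwise. We view $\K$ as a Euclidean space of dimension $d\in\{1,2\}$.

As in \cite{BM,Jin}, the lower bounds come from an energy estimate. Those proofs use a bounded density for $Z$, which need not exist here. We work instead on a random Cantor set whose gaps carry increments with a bounded density.

Fix $k\ge1$, $r\in(0,1)$ and a Borel set $E\subset\K$ with $\PP(Z\in E)>0$. Given $w\in T$, list in lexicographic order the words $v\in\A^k$ such that $r\le|Q_v^{[w]}|\le1/2$, say $v^1,v^2,\dots$. Whenever $v^{2i}$ exists and $Z^{[wv^{2i-1}]}\in E$, call $wv^{2i}$ an \emph{heir} of $w$, and call $wv^{2i-1}$ the \emph{buffer} of this heir. The root, its heirs, their heirs and so on form a tree $\T$, with generations $\T_n\subset\A^{kn}$. The selection of an heir does not involve the weights below it. So $\T$ is a Galton--Watson tree with bounded offspring, and its mean $\kappa$ satisfies
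$$
\kappa\ge\tfrac12\,\PP(Z\in E)\big(\E\#\{v\in\A^k:|Q_v|\ge r\}-2^\alpha-1\big).
$$
Here we used $\E\#\{v\in\A^k:|Q_v|>1/2\}\le2^\alpha m(\alpha)^k=2^\alpha$. Let $0<p<\alpha$ and $1<\lambda<m(p)=\min_{[0,p]}m$. Applying Lemma~\ref{growth} with a slightly larger $\lambda$, we see that for any such $E$ we can choose $k$ and $r$ so that
\begin{equation}\label{kappa}
\kappa\,r^p\ge\lambda^k>1.
\end{equation}

Let $\G$ be the $\sigma$-field generated by $\T$ and the vectors $W(wv)$ with $w\in\T$ and $|v|<k$. The remaining weights belong to the subtrees rooted at the words $wv\notin\T$ with $w\in\T$ and $v\in\A^k$. Conditionally on $\G$ these subtrees are independent, since each is either unconstrained or conditioned on an event involving its own weights only. For a buffer $u$, the product $Q_u$ is determined by $\G$, and the conditional law of $Z^{[u]}$ is that of $Z$ given $Z\in E$.

The following lemma is all the regularity we need. For absolute continuity of solutions of complex smoothing equations, see \cite{DM}.

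\begin{lemma}\label{density}
There is a Borel set $E\subset\K$ with $\PP(Z\in E)>0$ such that the law of $Z$ given $Z\in E$ has a bounded density on $\K$.
\end{lemma}

\begin{proof}
First, $Z$ is not carried by a proper affine subspace of $\K$. It is not constant, for otherwise $Z=1$ and $\sum_iW_i=1$. Suppose that $\K=\C$ and that $Z$ lies on a line with direction $\zeta$. Replacing $Z^{[i]}$ by an independent copy $Z'$ in $Z=\sum_iW_iZ^{[i]}$ shows that $W_i(Z^{[i]}-Z')\in\R\zeta$ almost surely. The variable $Z^{[i]}-Z'$ lies in $\R\zeta$, is independent of $W$, and is non-zero with positive probability. So every $W_i$ is real, a contradiction.

Let $\varphi$ be the characteristic function of $Z$ on $\K$. For $|\theta|\le\delta$,
$$
1-|\varphi(\theta)|^2\ge\tfrac13\,\E\big(\langle\theta,Z-Z'\rangle^2\ind_{\{|Z-Z'|\le1/\delta\}}\big),
$$
and this quadratic form is positive definite if $\delta$ is small. So there are $c,\delta>0$ such that $|\varphi(\theta)|\le e^{-c|\theta|^2}$ for $|\theta|\le\delta$.

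Build $\T$ with $E=\K$ and $\kappa>1$. Let $N_n$ be the number of words of $\T_n$ which have an infinite line of descent in $\T$. When $\T$ is infinite, $N_n/\kappa^n$ almost surely has a positive limit \cite[Ch.~I]{AN}. For $|\theta|>\delta$, let $n$ be the largest integer with $r^n|\theta|>\delta$. From each of these $N_n$ words, follow an infinite line of descent until the first word $w$ with $|Q_w||\theta|\le\delta$. Then $|Q_w||\theta|>r\delta$. The word $w$ has an heir, whose buffer $u$ satisfies $r^2\delta\le|Q_u||\theta|\le\delta$.

We obtain $N_n$ distinct buffers, chosen in a $\G$-measurable way. The variable $Z$ is the sum of the corresponding $Q_uZ^{[u]}$ and of a term which does not involve the weights below these buffers. Therefore
$$
\big|\E(e^{i\langle\theta,Z\rangle}\,|\,\G)\big|\le\prod_u|\varphi(\overline{Q_u}\theta)|\le\exp(-cr^4\delta^2N_n).
$$
When $\T$ is infinite, $N_n$ grows like a positive power of $|\theta|$. On this event, which has positive probability, the conditional law of $Z$ has an integrable Fourier transform. So the law of $Z$ has a non-zero absolutely continuous part, with density $f$ say. For $C$ large enough, take for $E$ the set $\{0<f\le C\}$, minus a Lebesgue null set carrying the singular part.
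\end{proof}

\noindent{\it Proof of Theorem~\ref{th2}: the $p$-variation.}
Finiteness for $p>\alpha$ is in Theorem~\ref{th1}. Let $1\le p<\alpha$ and $\Theta=\|B\|_{(p)}$. By \eqref{self}, $\Theta^p\ge\sum_{|w|=n}|Q_w|^p(\Theta^{[w]})^p$ for all $n$. If $\Theta$ were finite with positive probability on $\Sv$, Lemma~\ref{moments} would give $\E\Theta^p<\infty$. Since $\E\Theta^p\ge m(p)\E\Theta^p$ and $m(p)>1$, this would force $\Theta=0$, contradicting $\E Z=1$.\qed

\medskip
\noindent{\it Proof of Theorem~\ref{th2}: upper bounds for the dimensions.}
A continuous curve of finite $p$-variation is covered by $O(\varepsilon^{-p})$ balls of radius $\varepsilon$: start a new ball each time the curve reaches the boundary of the current one. Applied to $t\mapsto(t,B(t))$, this shows that the graph and the range have upper box dimension at most $\alpha$.

If $\K=\R$, the graph is covered by at most $\sum_{|w|=n}\big(2+2b^n|Q_w|\,\|B^{[w]}\|_\infty\big)$ squares of side $b^{-n}$. By \eqref{tail}, $\E\|B\|_\infty<\infty$, so this number has expectation $O(b^nm(1)^n)$. By Markov's inequality and the Borel--Cantelli lemma, the upper box dimension is at most $1+\log_bm(1)$.\qed

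\medskip
\noindent{\it Proof of Theorem~\ref{th2}: lower bounds for the dimensions.}
Build $\T$ with the set $E$ of Lemma~\ref{density} and with $k,r$ satisfying \eqref{kappa}; the values of $p$ and $\lambda$ are chosen below. Each infinite line of descent $x$ in $\T$ encodes a point $t_x\in[0,1]$. Let $\mu$ be the branching measure on these lines. It gives the set $[w]$ of lines through $w\in\T$ the mass
$$
\mu([w])=\lim_{n\to\infty}\kappa^{-n}\#\{\text{descendants of $w$ in }\T_n\}.
$$
It is $\G$-measurable and non-zero with positive probability. Since the offspring is bounded,
\begin{equation}\label{mu}
\E\sum_{w\in\T_n}\mu([w])^2=C\kappa^{-n}.
\end{equation}
In particular $\mu$ has no atom.

Consider two lines $x<y$ whose last common word lies in $\T_n$. Let $u$ be the buffer of the next word of $y$. Then $I_u\subset[t_x,t_y]$ and $|Q_u|\ge r^{n+1}$. Moreover $B(t_y)-B(t_x)-Q_uZ^{[u]}$ does not involve the weights below $u$. Consequently $t_y-t_x\ge b^{-k(n+1)}$, and conditionally on $\G$ the increment $\Delta=B(t_y)-B(t_x)$ has a density on $\K$ bounded by $Cr^{-dn}$.

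Suppose that $\K=\R$ and $1<\gamma<1+\log_bm(1)$. Take $p=1$ and $b^{\gamma-1}<\lambda<m(1)$. Then
\begin{align*}
\E\big(((t_y-t_x)^2+\Delta^2)^{-\gamma/2}\,\big|\,\G\big)&\le Cr^{-n}\int_\R\big((t_y-t_x)^2+z^2\big)^{-\gamma/2}dz\\
&\le C'r^{-n}b^{kn(\gamma-1)}.
\end{align*}
By \eqref{mu}, the image of $\mu$ under $x\mapsto(t_x,B(t_x))$ has expected $\gamma$-energy at most $C\sum_n\big(b^{k(\gamma-1)}/(\kappa r)\big)^n$. This is finite by \eqref{kappa}.

Suppose that $\K=\C$ and $0<\gamma<\alpha$. Take $p=\gamma$ and any $\lambda\in(1,m(p))$. Since $\gamma<2$,
$$
\E(|\Delta|^{-\gamma}\,|\,\G)\le r^{-\gamma n}+Cr^{-2n}\int_{|z|\le r^n}|z|^{-\gamma}dz\le C'r^{-\gamma n}.
$$
The image of $\mu$ under $x\mapsto B(t_x)$ has expected $\gamma$-energy at most $C\sum_n(\kappa r^\gamma)^{-n}$, which is again finite.

By the energy criterion \cite[Ch.~4]{Falc}, the graph in the first case, and the range in the second, has Hausdorff dimension at least $\gamma$ with positive probability. By \eqref{self}, the event that this dimension is less than $\gamma$ is hereditary. So by \eqref{01} the lower bound holds almost surely on $\Sv$. It remains to let $\gamma$ increase along a sequence, and to note that the range is a projection of the graph.\qed

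\section{Proof of Theorem~\ref{th3}}\label{sec4}

By \eqref{self} and \eqref{01}, uniform convergence has probability $0$ or $1$. By equicontinuity, it implies $\max_{|w|=n}|Q_w|\to0$.

\medskip
(1) The proof of Theorem~\ref{th1}(1) applies to conservative cascades, so $Z_n=1$ excludes $\alpha<1$. Since $\xi=0$, the term $J_n$ in \eqref{split} vanishes. The restriction $p<2$ was used only for this term, so the proof of Theorem~\ref{th1}(2) applies to every $p>\alpha$.

\medskip
(2) We have $m>1$ on $[0,\infty)$. If $\PP(\max_i|W_i|>1)>0$, then $m(q)\to\infty$ as $q\to\infty$. Otherwise $m(q)\to\E N$, and $\E N>1$ since the cascade is not critical. In both cases $\inf m>1$. By \eqref{cramer} with $\rho=1$, there is $k$ such that $\E\#\{v\in\A^k:|Q_v|\ge1\}>1$. The associated Galton--Watson process survives with positive probability, and then $\max_{|w|=n}|Q_w|$ does not tend to $0$.

\medskip
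(3) Define the affine maps $g_i(z)=W_0+\dots+W_{i-1}+W_iz$, and let $g_\emptyset$ be the identity and $g_{wi}=g_w\circ g_i^{[w]}$. Since the cascade is conservative, $B_n(t_w)$ does not depend on $n\ge|w|$, and
\begin{equation}\label{gw}
g_w(z)=B_n(t_w)+Q_wz\qquad(n\ge|w|).
\end{equation}

Suppose that $B_n$ converges uniformly. Then $\PP(N=1)<1$, for otherwise $|Q_w|=1$ along an infinite ray. Let $\Theta$ be the supremum over $n$ of the diameter of $B_n([0,1])$. It is finite, so Lemma~\ref{moments} with $\alpha=\infty$ gives $\E\Theta^4<\infty$. The numbers $N_n=\#\{w\in\A^n:|Q_w|=1\}$ form a critical Galton--Watson process, so $\E N_n^2=O(n)$.

Let $h(z)=a+\omega z$ be the random isometry whose law is given by $\E f(h)=\E\sum_{i:|W_i|=1}f(g_i)$. Let $h_k(z)=a_k+\omega_kz$, $k\ge1$, be independent copies of $h$. For fixed $z$, \eqref{gw} and the Cauchy--Schwarz inequality give
\begin{align*}
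\E|h_1\circ\dots\circ h_n(z)-z|^2&=\E\sum_{|w|=n,\,|Q_w|=1}|g_w(z)-z|^2\\
&\le\E\big(N_n(\Theta+2|z|)^2\big)=O(\sqrt n).
\end{align*}
On the other hand,
$$
h_1\circ\dots\circ h_n(z)-z=\sum_{k=1}^n\omega_1\cdots\omega_{k-1}\big(h_k(z)-z\big).
$$
If $\E\omega\ne1$, choose $z=\E a/(1-\E\omega)$. Then $\E h(z)=z$ and the terms of this sum are orthogonal. If $\E\omega=1$, choose $z=0$. Then $\omega=1$ almost surely and the terms are i.i.d. In both cases the second moment of the sum is at least $n\,\E|h(z)-z|^2$. Hence $h(z)=z$ almost surely, which is \eqref{fixed}.

Conversely, assume the two conditions and that the $|W_i|$ avoid $(\gamma,1)$. The difference $g_{wi}(z)-g_w(z)=Q_w(g_i^{[w]}(z)-z)$ vanishes if $|W_i(w)|=1$. Otherwise its modulus is at most
$$
(b+2|z|)\,|Q_w|\le\frac{b+2|z|}{1-\gamma}\big(|Q_w|-|Q_{wi}|\big).
$$
Summing along a branch gives $|g_{wv}(z)-g_w(z)|\le C|Q_w|$ for all $v\in T$. By \eqref{gw}, the oscillation of $B_{n'}$ over $I_w$ is then at most $C'|Q_w|$ for all $n'\ge|w|$. As $B_{n'}(t_w)=B_{|w|}(t_w)$, we get
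$$
\sup_{n'\ge n}\|B_{n'}-B_n\|_\infty\le2C'\max_{|w|=n}|Q_w|.
$$
A critical Galton--Watson process with $\PP(N=1)<1$ dies out. So almost surely every infinite ray carries infinitely many weights of modulus at most $\gamma$, and $|Q_w|$ decreases to $0$ along it. By K\"onig's lemma, $\max_{|w|=n}|Q_w|\to0$. Hence $B_n$ converges uniformly.\qed

\end{document}
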